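\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Gp}{G_{\mathrm{pf}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\UT}{\mathrm{UT}}

\begin{document}

\title{Simple images of profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the abstract images of a profinite group $G$ which need not be finitely generated. We prove that every simple image of $G$ is either a metric ultraproduct of composition factors of $G$ or an image of a prosoluble subgroup of $G$. The second case includes nonabelian groups: the free pro-$p$ group of countable rank has an infinite simple image. This answers a question of Nikolov, Schneider and Thom. We also show that every locally finite $p$-group has an elementary extension which is an image of a pro-$p$ group.
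\end{abstract}

\section{Introduction}

Which simple groups are images of profinite groups? Throughout, an \emph{image} of $G$ is a quotient $G/N$ by a normal subgroup which is not assumed to be closed. Nikolov \cite{N} was led to this question by the conjecture that a profinite group has no infinite finitely generated image, and he singled out two classes of groups.

The first class consists of the Cartesian products $\prod_{i\in I}T_i$ of nonabelian finite simple groups. For an element $t$ of such a simple group $T$ put
\[ \|t\|=\frac{\log |t^T|}{\log |T|}. \]
This function is subadditive and constant on conjugacy classes. Given an ultrafilter $\mathcal U$ on $I$, the \emph{metric ultraproduct} of the $T_i$ is the group
\[ \prod_{i\in I}T_i \Big/ \{ (t_i) \mid \lim_{\mathcal U}\|t_i\|=0\}. \]
It is nontrivial, since $T_i$ has at most $|T_i|^{0.41}$ conjugacy classes \cite{FG}. By \cite{N} these groups are simple and they are all the simple images of the product. (There $I$ is countable, but the proof does not use this.)

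The second class consists of the prosoluble groups. If such a group is finitely generated then it has no nontrivial perfect image, because of the following result.

\begin{theorem}[Segal, \cite{Se}]\label{segal}
Let $G$ be a finitely generated prosoluble group and suppose that $G=\overline{\langle a_1,\ldots,a_r\rangle}\,G'$. Then every element of $G'$ is a product of conjugates of the elements $a_i^{\pm1}$.
\end{theorem}

Nikolov and Segal later dealt with all finitely generated profinite groups, and thereby proved the conjecture. Write $G^{\mathrm{as}}$ for the intersection of the open normal subgroups of $G$ with almost simple quotient.

\begin{theorem}[Nikolov \& Segal, \cite{NS3}, Corollary 1.8]\label{ns}
Let $N$ be a normal subgroup of a finitely generated profinite group $G$. If $NG'=NG^{\mathrm{as}}=G$ then $N=G$.
\end{theorem}

Much less is known when $G$ is not finitely generated. Finite images are studied in \cite{NY}. Nikolov, Schneider and Thom \cite{NST} obtained local information by applying the results of \cite{Se} and \cite{NS3} to finitely generated subgroups. For example, it follows from their work that a nontrivial finitely generated subgroup of an image of $G$ has a nontrivial homomorphism \emph{into} some metric ultraproduct. Our first theorem concerns the image itself. It says that the two classes above account for the simple images of all profinite groups.

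\begin{theorem}\label{main}
Every profinite group $G$ has a closed prosoluble subgroup $H$ with the following property. Each nontrivial image of $G$ maps onto either

(a) a metric ultraproduct of nonabelian composition factors of $G$, or

(b) a nontrivial image of $H$.

\noindent In particular every simple image of $G$ is itself of type (a) or (b).
\end{theorem}

The images of type (a) need not come from a continuous semisimple quotient of $G$. To see this let $T$ be a nonabelian finite simple group, let $A=C_2^{\mathbb N}$, and form $G=\prod_\chi (T\times T)\rtimes A$. Here $\chi$ runs over the nontrivial continuous characters of $A$, and $a\in A$ interchanges the two factors with index $\chi$ when $\chi(a)\neq1$. This group has no continuous nonabelian simple quotient. However the sets $\{\chi \mid \chi(a)=1\}$, $a\in A$, lie in a common ultrafilter, and the limit of the first coordinates along it is an epimorphism $G\to T$.

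Theorem \ref{main} is a consequence of a structure theorem.

\begin{definition}
Let $\Gp$ be the union of all finitely generated perfect closed subgroups of $G$.
\end{definition}

Any two of these subgroups generate a third, so $\Gp$ is a normal subgroup of $G$. We do not take its closure.

\begin{theorem}\label{structure}
Let $G$ be a profinite group.

(i) There is a closed prosoluble subgroup $H$ such that $G=\Gp H$.

(ii) If $N$ is a proper normal subgroup of $\Gp$ then $\Gp/N$ maps onto a metric ultraproduct of nonabelian composition factors of $G$.
\end{theorem}

In view of Theorem \ref{segal} one might now expect case (b) to contribute only the groups of prime order. This fails already for pro-$p$ groups.

\begin{theorem}\label{simple}
For every prime $p$ the free pro-$p$ group of countably infinite rank has an infinite simple image $S$. Moreover $S$ can be chosen to contain a copy of every countably based pro-$p$ group and of every countable locally finite $p$-group.
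\end{theorem}

A countably based profinite group is an image of an ultraproduct of its finite quotients, so $S$ is also an image of an ultraproduct of finite $p$-groups. The derived group of the free pro-$p$ group of rank $2$ is free of countably infinite rank, so $S$ is even a quotient of a closed normal subgroup of a $2$-generated pro-$p$ group.

Behind Theorem \ref{simple} lies a general method for producing images. It uses the axiom of choice but no further set-theoretic hypothesis.

\begin{theorem}\label{elem}
Let $L$ be a locally finite and locally nilpotent group of cardinality at most $\kappa$, where $\kappa$ is infinite. Then some elementary extension of $L$ is an image of the free pronilpotent group of rank $\kappa$. If $L$ is a $p$-group then this extension is an image of the free pro-$p$ group of rank $\kappa$.
\end{theorem}

We do not attempt to list the simple images of prosoluble groups. It would be interesting to know whether each of them is an image of a pronilpotent group.

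\subsection{Applications}

A group $\Gamma$ is \emph{approximable} by a class $\mathcal C$ of finite groups (see \cite{NST}) if for every finite set $Z\subseteq\Gamma$ and every $\epsilon>0$ there are a group $P\in\mathcal C$ with a bi-invariant metric $d$ and a map $\beta:Z\to P$ with the following properties: $\beta(1)=1$ if $1\in Z$, $d(\beta(z),1)\geq1$ for $z\neq1$, and $d(\beta(z)\beta(z'),\beta(zz'))<\epsilon$ whenever $z,z',zz'\in Z$. At the end of Section 3 of \cite{NST} it is left open whether a nonabelian simple group can be approximable by finite soluble groups.

\begin{corollary}\label{approx}
For every prime $p$ there is an infinite simple group which is approximable by finite $p$-groups.
\end{corollary}

\textbf{Proof:} Let $S=F/N$ be the group of Theorem \ref{simple}. We argue as in \cite{GR}. Lift each $z\in Z$ to $\tilde z\in F$, with $\tilde 1=1$. Let $R\subseteq N$ be a finite symmetric set containing $1$ and the elements $\tilde z\tilde z'(\widetilde{zz'})^{-1}$ for $z,z',zz'\in Z$, and take $k>1/\epsilon$. The set $(R^F)^{*k}$ is closed and lies in $N$. Hence there is a finite continuous quotient $P$ of $F$ in which its image avoids the images of all $\tilde z$ with $z\neq 1$. Give $P$ the word metric defined by the image of $R^F$, divided by $k$ and truncated at $1$, and let $\beta(z)$ be the image of $\tilde z$. $\square$
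\medskip

In the other direction, one perfect subgroup is enough to rule out case (b).

\begin{corollary}\label{perfect}
Let $S$ be a simple image of a profinite group $G$. If $S$ has a nontrivial finitely generated perfect subgroup then $S$ is a metric ultraproduct of composition factors of $G$.
\end{corollary}

\textbf{Proof:} By Theorem \ref{main} it suffices to see that a finitely generated perfect subgroup $\Gamma$ of an image $H/N$ of a prosoluble group is trivial. This is essentially Theorem 1 of \cite{NST}. Let $K$ be the closed subgroup of $H$ generated by lifts of finitely many generators of $\Gamma$. Each of these lifts is congruent modulo $K'$ to an element of $N\cap K$. So $K'\leq N$ by Theorem \ref{segal}, and $\Gamma$ is abelian. $\square$
\medskip

Answering a question of Zilber, \cite{NST} shows that a compact simple Lie group is not an image of a product of finite groups. That argument uses a bi-invariant metric on the Lie group. We can treat groups such as $\mathrm{SL}_2(\mathbb C)$.

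\begin{corollary}\label{alg}
A connected linear algebraic group over an algebraically closed field which is an image of a profinite group is soluble. On the other hand the unitriangular groups $\UT_d(\mathbb C)$ are images of a profinite group.
\end{corollary}

\textbf{Proof:} The second statement is proved at the end of Section \ref{sec3}. For the first it is enough to exclude a simple algebraic group $S$ of adjoint type. This is simple as an abstract group and contains a nontrivial quotient of $\mathrm{SL}_2(5)$. Suppose that it is an image of a profinite group. By Corollary \ref{perfect} it is then a metric ultraproduct of finite simple groups $T_i$.

There is an integer $k$ such that $S=(s^S)^{*k}$ for all $s\neq1$, see \cite{EGH}. Therefore $\lim_{\mathcal U}\|\cdot\|$ has a lower bound $\delta>0$ on $S\setminus\{1\}$, and almost every $T_i$ has an element of norm greater than $\delta/2$. If such a $T_i$ also has an element $t\neq 1$ with $\|t\|<\delta/4$, then some product of conjugates of $t$ has norm in $[\delta/4,\delta/2]$. By the choice of $\delta$ the set of these $i$ is not in $\mathcal U$. It follows that $S$ is the ordinary ultraproduct of the $T_i$.

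A maximal torus of $S$ is the centralizer of a finite set, so it too is an ultraproduct of finite groups. Hence a power map on it is injective if it is surjective. This is false for $x\mapsto x^\ell$ when $\ell$ is a prime different from the characteristic. $\square$
\medskip

Theorems \ref{main} and \ref{structure} are proved in Section \ref{sec2} and depend on the classification of finite simple groups. Theorem \ref{elem} is proved in Section \ref{sec3} and Theorem \ref{simple} in Section \ref{sec4}. These two sections are independent of Section \ref{sec2}.

\subsubsection*{Notation:}
Groups act on the right, $x^g=g^{-1}xg$ and $[x,y]=x^{-1}y^{-1}xy$. The set of products of $k$ elements of a set $A$ is $A^{*k}$. A statement holds for \emph{almost all} indices if it holds on a member of the ultrafilter under discussion.

For closed subgroups of a profinite group, generation is meant topologically. A \emph{composition factor} of $G$ is a composition factor of a finite continuous quotient. A profinite group is \emph{perfect} if it has no nontrivial continuous abelian quotient. For a finitely generated group $G$ this means $G=G'$, since $G'$ is closed \cite{NS1}.

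\section{Proofs of Theorems \ref{main} and \ref{structure}}\label{sec2}

Theorem \ref{ns} provides simple quotients of each finitely generated perfect closed subgroup of $G$. The difficulty is that the quotients of different subgroups are unrelated. We shall find five elements of $G$ such that the nonabelian simple quotients of \emph{all} closed subgroups containing them are restrictions of a single family of partial maps on $G$.

We begin with the consequence of Theorem \ref{ns} that we need. Similar arguments appear in \cite{N}, \cite{NS3} and \cite{NST}. Recall the theorem of Liebeck and Shalev \cite{LS}: there is an absolute constant $c_0$ such that $T=(t^T)^{*k}$ whenever $t\neq1$ is an element of a nonabelian finite simple group $T$ and $k\geq c_0/\|t\|$.

\begin{lemma}\label{small}
Let $L$ be a finitely generated perfect profinite group, let $N$ be a proper normal subgroup, let $R\subseteq N$ be finite and let $\epsilon>0$. There is a continuous epimorphism $\varphi$ from $L$ onto a nonabelian finite simple group such that $\|\varphi(r)\|<\epsilon$ for all $r\in R$.
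\end{lemma}

\textbf{Proof:} Outer automorphism groups of finite simple groups are soluble, so a perfect almost simple group is simple. Hence $L/L^{\mathrm{as}}=\prod_j T_j$, where the $T_j$ are the quotients of $L$ by its maximal open normal subgroups. Suppose that in each $T_j$ the image of some element of $R$ has norm at least $\epsilon$, and take $k\geq c_0/\epsilon$. Working in each coordinate we get
\[ L=L^{\mathrm{as}}\prod_{r\in R}(r^L)^{*k}\subseteq L^{\mathrm{as}}N. \]
As $L=L'$, Theorem \ref{ns} gives $N=L$, a contradiction. $\square$

\subsection{Lifting through a chief series}

In the next three lemmas $X$ is a profinite group and $M$ is a finite normal subgroup of $X$.

\begin{lemma}\label{supp}
Let $\bar L$ be a closed subgroup of $X/M$. There is a closed subgroup $L$ of $X$ mapping onto $\bar L$ such that no proper closed subgroup of $L$ maps onto $\bar L$. If $\bar L$ is perfect, respectively prosoluble, then so is $L$.
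\end{lemma}

\textbf{Proof:} Among the closed subgroups mapping onto $\bar L$ choose $L$ with $|L\cap M|$ minimal. If $\bar L$ is perfect then the closure of $L'$ maps onto $\bar L$ and so equals $L$. By the Frattini argument the normalizer in $L$ of any Sylow subgroup of $L\cap M$ maps onto $\bar L$. So $L\cap M$ is nilpotent, which gives the last statement. $\square$
\medskip

Suppose now that $M=\prod_{i\in\Omega}S_i$ is a direct product of nonabelian simple groups, with projections $p_i:M\to S_i$. Let $E$ be the abstract free group on $e_1,\ldots,e_5$. A tuple $\mathbf y=(y_1,\ldots,y_5)\in X^5$ defines an action of $E$ on $M$, and hence on $\Omega$, in which $e_k$ acts as conjugation by $y_k$. Let $E_i$ be the stabilizer of $i\in\Omega$ and let $c_i:E_i\to\Aut(S_i)$ be the induced homomorphism.

\begin{definition}
The tuple $\mathbf y$ is \emph{good} for $M$ if for every $i\in\Omega$

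(G1) $c_i(E_i)$ contains $\Inn(S_i)$, and

(G2) if $E_i\neq E$ then $c_i$ is not the restriction of a homomorphism $E\to\Inn(S_i)$.
\end{definition}

\begin{lemma}\label{good}
Every $5$-tuple in $X/M$ has a lift to $X$ which is good for $M$.
\end{lemma}

\textbf{Proof:} We use two known facts. A finite almost simple group can be generated by three elements \cite{DL}. If a finite group can be generated by $d$ elements, then any $d$ generators of a quotient lift to generators of the group \cite{Ga}.

Start with any lift $\mathbf y$. The action of $E$ on $\Omega$ does not depend on this choice. Let $O$ be an orbit, of size $n$, and let $i\in O$. The Schreier graph on $O$ has $5n$ edges $(j,k)$, and the edge $(j,k)$ carries the isomorphism $S_j\to S_{je_k}$ induced by $y_k$. Replacing each $y_k$ by $m_ky_k$ with $m_k\in\prod_{j\in O}S_j$ alters these $5n$ isomorphisms by arbitrary and independent inner automorphisms. It has no effect on the other orbits.

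Fix a spanning tree of the graph and leave its edges unaltered. The other $r=4n+1$ edges correspond to a free basis $u_1,\ldots,u_r$ of $E_i$. By altering them we can move $c_i(u_1),\ldots,c_i(u_r)$ independently to any elements of their cosets modulo $\Inn(S_i)$. The two facts above, applied to the group generated by the first three cosets, let us choose $c_i(u_1),c_i(u_2),c_i(u_3)$ so that they generate a group containing $\Inn(S_i)$. This gives (G1) at $i$.

There remain $|S_i|^{4n-2}$ choices for $c_i$, whereas there are only $|S_i|^5$ homomorphisms $E\to\Inn(S_i)$. So when $n\geq2$ one of the choices satisfies (G2) at $i$. Both conditions pass from $i$ to the rest of $O$ by conjugation. $\square$
\medskip

A \emph{strip} in $M$ is a subgroup of $\prod_{j\in J}S_j$, for some nonempty $J\subseteq\Omega$, which projects isomorphically onto $S_j$ for each $j\in J$. We call $J$ its support. By Scott's lemma \cite{Sc} a subdirect product of nonabelian finite simple groups is a direct product of strips with disjoint supports.

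\begin{lemma}\label{strips}
Let $L$ be a closed subgroup of $X$ containing the entries of a tuple which is good for $M$. Then $L\cap M$ is a (possibly empty) direct product of strips with disjoint supports. In particular $L$ is perfect if $LM/M$ is perfect.
\end{lemma}

\textbf{Proof:} The group $p_i(L\cap M)$ is invariant under $c_i(E_i)$, so by (G1) it is $1$ or $S_i$. Now apply Scott's lemma. $\square$
\medskip

For the rest of this section fix a profinite group $G$ and a descending series $(G_\alpha)_{\alpha\leq\lambda}$ of closed normal subgroups, indexed by ordinals, with these properties: $G_0=G$ and $G_\lambda=1$; each $M_\alpha=G_\alpha/G_{\alpha+1}$ is a finite minimal normal subgroup of $G/G_{\alpha+1}$; and $G_\alpha=\bigcap_{\beta<\alpha}G_\beta$ at limit ordinals. Such a series exists. Indeed if $G_\alpha\neq1$ we take an open normal subgroup $U$ of $G$ not containing it, and let $G_{\alpha+1}$ be maximal among the normal subgroups of $G$ with $G_\alpha\cap U\leq G_{\alpha+1}<G_\alpha$.

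Put $X_\alpha=G/G_\alpha$, so that $X_\alpha=\varprojlim_{\beta<\alpha}X_\beta$ at limit ordinals. Let $\Lambda$ be the set of $\alpha$ for which $M_\alpha$ is nonabelian. Call $\mathbf y\in G^5$ \emph{good} if its image in $X_{\alpha+1}$ is good for $M_\alpha$ for every $\alpha\in\Lambda$.

\begin{proposition}\label{lift}
For each $\alpha\in\Lambda$ let $s_\alpha:X_\alpha\to X_{\alpha+1}$ be any set-theoretic section of the natural map. Then there are $x\in G$ and a good tuple $\mathbf y\in G^5$ such that $\overline{\langle x,\mathbf y\rangle}$ is perfect and
\[ xG_{\alpha+1}=s_\alpha(xG_\alpha)\quad\textrm{for all }\alpha\in\Lambda. \]
\end{proposition}

\textbf{Proof:} We construct compatible tuples $(x,\mathbf y)\in X_\alpha^6$, each generating a perfect closed subgroup, by induction on $\alpha$. If $M_\alpha$ is abelian, apply Lemma \ref{supp} to the subgroup generated in $X_\alpha$ and take any lifts in the resulting group $L\leq X_{\alpha+1}$. They generate $L$, which is perfect. If $\alpha\in\Lambda$, lift $x$ by $s_\alpha$ and lift $\mathbf y$ by Lemma \ref{good}. The group they generate is perfect by Lemma \ref{strips}. At a limit ordinal take the inverse limit, noting that an inverse limit of perfect groups under surjective maps is perfect. $\square$
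\bigskip

\textbf{Proof of Theorem \ref{structure}(i).}
Define closed prosoluble subgroups $H_\alpha\leq X_\alpha$ as follows, starting with $H_0=1$. If $M_\alpha$ is abelian let $H_{\alpha+1}$ be the full preimage of $H_\alpha$. If $\alpha\in\Lambda$ let $H_{\alpha+1}$ be a prosoluble subgroup mapping onto $H_\alpha$, as given by Lemma \ref{supp}. At limit ordinals take the inverse limit. Put $H=H_\lambda$.

Let $g\in G$, and write $g$ also for its image in each $X_\alpha$. For $\alpha\in\Lambda$ choose the section $s_\alpha$ so that $s_\alpha(z)^{-1}g\in H_{\alpha+1}$ whenever $z\in X_\alpha$ and $z^{-1}g\in H_\alpha$. This is possible since $H_{\alpha+1}$ maps onto $H_\alpha$. Let $x\in\Gp$ be the element given by Proposition \ref{lift}. By induction the image of $x^{-1}g$ in $X_\alpha$ lies in $H_\alpha$ for all $\alpha$; at abelian factors and at limit ordinals this is automatic. So $g\in xH$. $\square$

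\subsection{The partial maps $\theta_i$}

By Proposition \ref{lift} we may fix a good tuple $\mathbf y$ with entries in $\Gp$. It makes $E$ act on every $M_\alpha$. Let $(S_i)_{i\in I}$ be the family of those simple direct factors of the groups $M_\alpha$, $\alpha\in\Lambda$, which are invariant under $E$. For $i,j\in I$ there is at most one $E$-equivariant isomorphism $\iota_{ji}:S_j\to S_i$. This follows from (G1), because $\Inn(S_i)$ has trivial centralizer in $\Aut(S_i)$.

Let $i\in I$ with $S_i\leq M_\alpha$, and let $g\in X_{\alpha+1}$. Suppose that $S_i^g=S_j$ with $j\in I$, that $\iota_{ji}$ exists, and that the automorphism $s\mapsto\iota_{ji}(s^g)$ of $S_i$ is inner. Then we define $\theta_i(g)\in S_i$ by
\[ \iota_{ji}(s^g)=s^{\theta_i(g)}\qquad(s\in S_i). \]
Otherwise $\theta_i(g)$ is undefined. For $m\in M_\alpha$ the element $\theta_i(mg)$ is defined exactly when $\theta_i(g)$ is, and then
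\begin{equation}\label{shift}
\theta_i(mg)=p_i(m)\theta_i(g).
\end{equation}
We also regard $\theta_i$ as a partial map on $G$.

\begin{proposition}\label{key}
Let $L$ be a closed subgroup of $G$ containing the entries of $\mathbf y$, and let $\varphi:L\to T$ be a continuous epimorphism onto a nonabelian finite simple group. Then there are $i\in I$ and an isomorphism $\psi:T\to S_i$ such that $\theta_i(g)$ is defined and equal to $\psi(\varphi(g))$ for all $g\in L$.
\end{proposition}

\textbf{Proof:} Consider the least ordinal $\gamma$ with $L\cap G_\gamma\leq\ker\varphi$. It is not $0$, and it is not a limit ordinal because $L\setminus\ker\varphi$ is compact. So $\gamma=\alpha+1$ for some $\alpha$. Replace $L$ by its image in $X_{\alpha+1}$, through which $\varphi$ factors, and put $D=L\cap M_\alpha$. Then $\varphi(D)$ is a nontrivial normal subgroup of $T$. Hence $\varphi(D)=T$ and $\alpha\in\Lambda$.

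By Lemma \ref{strips} $D$ is a direct product of strips. Exactly one of them, say $D_0$ with support $J$, is mapped isomorphically onto $T$, and the others lie in $\ker\varphi$. The group $L$ permutes the strips, so it normalizes $D_0$ and preserves $J$. For $j\in J$ let $\psi_j:T\to S_j$ be the isomorphism with $\psi_j(\varphi(u))=p_j(u)$ for $u\in D_0$. If $g\in L$ and $S_i^g=S_j$ with $i,j\in J$ then $p_i(u)^g=p_j(u^g)$, and therefore
\begin{equation}\label{equiv}
\psi_i(t)^g=\psi_j(t^{\varphi(g)})\qquad(t\in T).
\end{equation}

Apply this to the elements of $E_i$. It shows that $c_i$ is the restriction of the homomorphism $E\to\Inn(S_i)$ which sends $e_k$ to conjugation by $\psi_i(\varphi(y_k))$. By (G2) we have $E_i=E$. Thus $J\subseteq I$.

Now (\ref{equiv}) with $g=y_k$ shows that $\psi_i\circ\psi_j^{-1}$ is $E$-equivariant for all $i,j\in J$, so it equals $\iota_{ji}$. Fix $i\in J$. For any $g\in L$, with $S_i^g=S_j$, we obtain from (\ref{equiv})
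\[ \iota_{ji}(\psi_i(t)^g)=\psi_i(t^{\varphi(g)})=\psi_i(t)^{\psi_i(\varphi(g))}. \]
So $\theta_i(g)=\psi_i(\varphi(g))$. $\square$
\bigskip

\textbf{Proof of Theorem \ref{structure}(ii).}
Let $N$ be a proper normal subgroup of $\Gp$.
\medskip

\textbf{Step 1:} The ultrafilter.

For a finite set $Z\subseteq\Gp$ and $\epsilon>0$ let $I(Z,\epsilon)$ be the set of $i\in I$ such that $\theta_i$ is defined and is a homomorphism on $\langle Z\rangle$, and $\|\theta_i(z)\|<\epsilon$ for all $z\in Z\cap N$.

This set is nonempty. Indeed there is a finitely generated perfect closed subgroup $L$ which contains $Z$, the entries of $\mathbf y$ and an element outside $N$. Apply Lemma \ref{small} to $L$, $N\cap L$ and $R=Z\cap N$, and then apply Proposition \ref{key} to the resulting epimorphism. Since
\[ I(Z\cup Z',\min(\epsilon,\epsilon'))\subseteq I(Z,\epsilon)\cap I(Z',\epsilon'), \]
there is an ultrafilter $\mathcal U$ on $I$ containing all the sets $I(Z,\epsilon)$.

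Let $S$ be the metric ultraproduct of the $S_i$ along $\mathcal U$. For $g\in\Gp$ the element $\theta_i(g)$ is defined for almost all $i$, so $(\theta_i(g))_i$ determines an element $\theta(g)\in S$. By the choice of $\mathcal U$ the map $\theta:\Gp\to S$ is a homomorphism and $N\leq\ker\theta$.
\medskip

\textbf{Step 2:} $\theta$ is surjective.

Let $(t_i)\in\prod_{i\in I}S_i$. For $\alpha\in\Lambda$ and $z\in X_\alpha$ take any lift $z'\in X_{\alpha+1}$. Choose $m\in M_\alpha$ such that $p_i(m)=t_i\theta_i(z')^{-1}$ for each $i\in I$ with $S_i\leq M_\alpha$ for which $\theta_i(z')$ is defined, and set $s_\alpha(z)=mz'$. Let $x\in\Gp$ be the element given by Proposition \ref{lift} for these sections. By (\ref{shift}) we have $\theta_i(x)=t_i$ whenever $\theta_i(x)$ is defined, and this is so for almost all $i$. Hence $\theta(x)$ is the class of $(t_i)$. $\square$
\bigskip

\textbf{Proof of Theorem \ref{main}.}
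Take $H$ from Theorem \ref{structure}(i) and let $N$ be a proper normal subgroup of $G$. If $N\Gp\neq G$ then $G/N$ maps onto $G/N\Gp$, which is a nontrivial image of $H$. Otherwise $G/N\simeq\Gp/(N\cap\Gp)$ and Theorem \ref{structure}(ii) applies. $\square$

\section{Proof of Theorem \ref{elem}}\label{sec3}

In Section \ref{sec2} five elements were enough to control all the nonabelian chief factors. In a free pronilpotent group of infinite rank the opposite happens: prescribing a homomorphism on finitely many elements leaves it almost unconstrained. The reason is the following lemma. For a single word it is due to Nikolov and Segal \cite{NS2}, and we follow their use of the Chevalley--Warning method.

\begin{lemma}\label{warning}
Let $P$ be a finite nilpotent group and $k\in\mathbb N$. There is $c=c(P,k)>0$ such that for every $n$ and all words $w_1,\ldots,w_k$ in $n$ variables, each nonempty fibre of the map $(w_1,\ldots,w_k):P^n\to P^k$ has at least $c|P|^n$ elements.
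\end{lemma}

\textbf{Proof:} Since $P$ is the direct product of its Sylow subgroups we may assume that $|P|=p^r$. Identify the set $P$ with $\mathbb F_p^r$. Every function $P\to\mathbb F_p$ is then a polynomial of degree at most $r(p-1)$.

We may suppose that no inverses occur in the words. In the group algebra $\mathbb F_pP$ write each letter $g_j$ as $1+(g_j-1)$ and expand $w_l(g_1,\ldots,g_n)$. Any product of $|P|$ elements of the augmentation ideal is zero. So each of the $|P|$ coefficients of $w_l(g_1,\ldots,g_n)$ is a polynomial of degree at most $r(p-1)|P|$ in the $rn$ coordinates of the $g_j$.

A fibre is therefore the set of common zeros of some polynomials whose degrees have sum at most $D=kr(p-1)|P|^2$. By Warning's theorem \cite{Wa} such a subset of $\mathbb F_p^{rn}$ is either empty or has at least $p^{rn-D}$ elements. Take $c=p^{-D}$. $\square$
\medskip

Let $L$ and $\kappa$ be as in Theorem \ref{elem}. Let $F$ be the free pronilpotent group on a basis $(x_j)_{j<\kappa}$ converging to $1$. It is the inverse limit of the free pronilpotent groups $F_J$ on $(x_j)_{j\in J}$ for finite $J\subseteq\kappa$, where $F\to F_J$ kills the other generators. Let $\Phi$ be the set of continuous homomorphisms from $F$ to the discrete group $L$. Each of them factors through some $F_J$, so $|\Phi|\leq\kappa$. Also $|F|=2^\kappa$.

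By a theorem of Hausdorff \cite{Ha} there is a family $\mathcal A$ of $2^\kappa$ subsets of $\kappa$, none of which is contained in the union of finitely many of the others. For $A\in\mathcal A$ let $x_A\in F$ be the element whose image in each $F_J$ is the product of the $x_j$ with $j\in A\cap J$, taken in increasing order.

\begin{definition}
An element $a\in F$ is \emph{free over} a finite set $Y\subseteq F$ if for all $\varphi\in\Phi$ and $b\in L$ there is $\psi\in\Phi$ with $\psi|_Y=\varphi|_Y$ and $\psi(a)=b$.
\end{definition}

\begin{lemma}\label{free}
For each finite $Y\subseteq F$ there are at most $\kappa$ sets $A\in\mathcal A$ such that $x_A$ is not free over $Y$.
\end{lemma}

\textbf{Proof:} Fix $\varphi$ and $b$. It is enough to show that the required $\psi$ exists for all but finitely many $A$. Suppose that it does not exist for distinct sets $A_1,\ldots,A_m$. Pick $j_t\in A_t$ lying in none of the other $m-1$ sets. Choose a finite set $J$ containing $j_1,\ldots,j_m$ such that $\varphi$ factors through $F_J$.

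The group $P=\langle\varphi(F),b\rangle$ is finite and nilpotent, so the continuous homomorphisms $\psi:F_J\to P$ are parametrized by $P^J$. Choose one of them uniformly at random. The abstract group generated by the basis is dense in $F_J$, so for each $y\in Y$ the value $\psi(y)$ is a fixed word in the $\psi(x_j)$. By Lemma \ref{warning} the event $\psi|_Y=\varphi|_Y$ has probability at least $c(P,|Y|)$.

On this event $\psi(x_{A_t})\neq b$ for all $t$. But the values $\psi(x_{A_t})$ are independent and uniformly distributed in $P$, as we see by fixing all $\psi(x_j)$ with $j\notin\{j_1,\ldots,j_m\}$. Hence
\[ c(P,|Y|)\leq(1-1/|P|)^m, \]
which bounds $m$. $\square$
\medskip

We can now build an ultrafilter on $\Phi$. The use of an independent family to meet $2^\kappa$ requirements is in the spirit of \cite{Ku}.

\begin{proposition}\label{ultra}
Let $\mathcal V$ be an ultrafilter on $L$. There is an ultrafilter $\mathcal U$ on $\Phi$ such that

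(i) for each $V\in\mathcal V$ we have $\varphi(x_0)\in V$ for almost all $\varphi$, and

(ii) for each $k\geq0$, each function $f:L^k\to L$ and each $\mathbf z\in F^k$ there is $a\in F$ with $\varphi(a)=f(\varphi(\mathbf z))$ for almost all $\varphi$.
\end{proposition}

\textbf{Proof:} List the pairs $(f,\mathbf z)$ in (ii) as $(f_\alpha,\mathbf z_\alpha)$, $\alpha<2^\kappa$. We choose elements $a_\alpha\in F$ by induction. Let $W_\alpha$ consist of $x_0$, the entries of the $\mathbf z_\beta$ with $\beta\leq\alpha$, and the $a_\beta$ with $\beta<\alpha$. This set has fewer than $2^\kappa$ finite subsets. By Lemma \ref{free} there is $A\in\mathcal A$ such that $a_\alpha=x_A$ is free over all of them. Put
\[ U_\alpha=\{\varphi\in\Phi \mid \varphi(a_\alpha)=f_\alpha(\varphi(\mathbf z_\alpha))\}. \]

It suffices to show that, given $V\in\mathcal V$ and $\alpha_1<\cdots<\alpha_r$, there is $\varphi\in U_{\alpha_1}\cap\cdots\cap U_{\alpha_r}$ with $\varphi(x_0)\in V$. This is clear for $r=0$. Suppose that $\varphi$ works for $\alpha_1,\ldots,\alpha_{r-1}$. Let $Y\subseteq W_{\alpha_r}$ consist of $x_0$, the entries of $\mathbf z_{\alpha_1},\ldots,\mathbf z_{\alpha_r}$, and $a_{\alpha_1},\ldots,a_{\alpha_{r-1}}$. Since $a_{\alpha_r}$ is free over $Y$, some $\psi\in\Phi$ agrees with $\varphi$ on $Y$ and sends $a_{\alpha_r}$ to $f_{\alpha_r}(\varphi(\mathbf z_{\alpha_r}))$. Then $\psi$ works for $\alpha_1,\ldots,\alpha_r$. $\square$
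\bigskip

\textbf{Proof of Theorem \ref{elem}.}
Take $\mathcal U$ from Proposition \ref{ultra} and let $L^*$ be the image of the homomorphism
\[ F\to L^\Phi/\mathcal U,\qquad a\mapsto(\varphi(a))_{\varphi\in\Phi}, \]
into the ultrapower of $L$. By (ii) the group $L^*$ is closed under every function $L^k\to L$, applied coordinatewise. The case $k=0$ shows that $L^*$ contains the diagonal copy of $L$. Taking Skolem functions for $L$, we see from \L o\'s's theorem and the Tarski--Vaught test that $L^*$ is an elementary subgroup of the ultrapower. Hence it is an elementary extension of $L$.

If $L$ is a $p$-group then every $\varphi\in\Phi$ factors through the maximal pro-$p$ quotient of $F$, which is the free pro-$p$ group of rank $\kappa$. So does the map $F\to L^*$. $\square$
\bigskip

When $L$ is countably infinite we shall use the following more precise form. Take $\kappa=\aleph_0$, a nonprincipal $\mathcal V$ and a bijection $\nu:L\to\mathbb N$, and put $n(\varphi)=\nu(\varphi(x_0))$. By (i) we have $\lim_{\mathcal U}n(\varphi)=\infty$. Using $x_0$ as an extra argument in (ii), we find that for any sequence of functions $f_n:L^k\to L$
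\begin{equation}\label{closed}
(\mathbf u_\varphi)_\varphi\in(L^*)^k\quad\Longrightarrow\quad\big(f_{n(\varphi)}(\mathbf u_\varphi)\big)_\varphi\in L^*.
\end{equation}

\textbf{End of the proof of Corollary \ref{alg}.}
Let $K_n$ be the algebraic closure of $\mathbb F_p$, where $p$ is the $n$-th prime. Let $d\geq2$ and $L=\bigoplus_n\UT_d(K_n)$. Projecting the coordinate with index $\varphi$ to the summand with index $n(\varphi)$ gives a homomorphism
\[ L^*\to\UT_d\Big(\prod_\varphi K_{n(\varphi)}\big/\mathcal U\Big). \]
Let $K$ be the set of $(1,2)$-entries of the matrices in its image. Apply (\ref{closed}) to functions which move matrix entries, perform the field operations and choose roots of monic polynomials. This shows that $K$ is an algebraically closed field and that the image is $\UT_d(K)$. By the case $k=0$, the field $K$ contains a nonprincipal ultraproduct of the $K_n$. So it has characteristic $0$ and cardinality at least $2^{\aleph_0}$. As $|K|\leq|F|=2^{\aleph_0}$ we conclude that $K\simeq\mathbb C$. $\square$

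\section{Proof of Theorem \ref{simple}}\label{sec4}

A locally finite $p$-group is never nonabelian simple. We construct one which has an approximate form of simplicity with respect to a length function. In $L^*$ the errors become infinitesimal and can be factored out.

For a permutation $g$ of a finite set let $\ell(g)$ be the proportion of points moved by $g$. The function $\ell$ is subadditive and is invariant under conjugation and inversion.

\begin{lemma}\label{wreath}
Let $P$ be a $p$-group of permutations of a finite set $X$ and let $\epsilon>0$. There are a $p$-group $\tilde P$ of permutations of a finite set $\tilde X$ and an $\ell$-preserving embedding $P\leq\tilde P$ with the following property. For all $g,h\in P$ with $\ell(g)=1$ there are $t,a_1,a_2,a_3,b_1,b_2,b_3\in\tilde P$ such that
\begin{equation}\label{near}
\ell\Big(h^{-1}\prod_{k=1}^3[[g^t,a_k],b_k]\Big)<\epsilon.
\end{equation}
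\end{lemma}

The commutator calculation below is a familiar one in wreath products, cf.\ \cite{NN}. The extra ingredient is that $P$ is spread over many levels of an iterated wreath product, so that a conjugate of $g$ acts above $h$ at most points.
\medskip

\textbf{Proof:} Let $q>2/\epsilon$ be a power of $p$ and let $C=\mathbb Z/q\mathbb Z=\{0,\ldots,q-1\}$. Put $\tilde X=C\times(X\times C)^q$ and write its points as
\[ (j;\ \xi_0,i_0,\ \xi_1,i_1,\ \ldots,\ \xi_{q-1},i_{q-1}),\qquad j,i_m\in C,\quad \xi_m\in X. \]
Let $\tilde P$ consist of the permutations which move each coordinate by an element of $C$ or of $P$, as appropriate, depending only on the coordinates to its left. This is an iterated wreath product of copies of $C$ and $P$, and so it is a $p$-group.

Embed $P$ in $\tilde P$ by letting it act on the coordinate $\xi_j$, where $j$ is the first coordinate of the point, and fix all the others. This preserves $\ell$. Let $t\in\tilde P$ add $1$ to the first coordinate. Then $g^t$ acts as $g$ on the coordinate $\xi_{j-1}$ and fixes the others.

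As $g$ has no fixed points on $X$, we can colour each of its cycles with three colours to get a partition $X=A_1\cup A_2\cup A_3$ with $A_k\cap A_kg=\emptyset$. Let $\Delta_k\subseteq\tilde X$ be the set of points with $j\neq0$ and $\xi_{j-1}\in A_k$. Define $a_k,b_k\in\tilde P$ to be trivial outside $\Delta_k$, and on $\Delta_k$ let
\[ a_k:\ i_{j-1}\mapsto i_{j-1}+1,\qquad b_k:\ \xi_j\mapsto \xi_jh^{i_{j-1}}, \]
with the other coordinates fixed. In the exponent $i_{j-1}$ is read as an integer between $0$ and $q-1$.

The sets $\Delta_k$ and $\Delta_kg^t$ are disjoint, so $a_k^{g^t}$ commutes with both $a_k$ and $b_k$. Since $[g^t,a_k]=(a_k^{g^t})^{-1}a_k$ we get
\[ [[g^t,a_k],b_k]=[a_k,b_k]=a_k^{-1}b_k^{-1}a_kb_k. \]
This permutation is trivial outside $\Delta_k$. At a point of $\Delta_k$ with $i=i_{j-1}\neq0$ it changes only the coordinate $\xi_j$, to which it applies $h^{-(i-1)}h^i=h$. So the product in (\ref{near}) agrees with $h$ at every point with $j\neq0$ and $i_{j-1}\neq0$. The proportion of the remaining points is at most $2/q<\epsilon$. $\square$
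\bigskip

\textbf{Proof of Theorem \ref{simple}.}
\medskip

\textbf{Step 1:} The group $L$.

List the finite $p$-groups as $B_1=C_p,B_2,\ldots$, each acting regularly on itself, and put $P_1=B_1$. Given a permutation group $P_n$, let $\tilde P_n$ be the group from Lemma \ref{wreath} with $\epsilon=1/n$. Let $P_{n+1}=\tilde P_n\times B_{n+1}$ act on the product of the two sets. The inclusion $P_n\leq P_{n+1}$ preserves $\ell$, so $\ell$ is defined on the countable locally finite $p$-group $L=\bigcup_nP_n$.

This group contains every $B_n$, and $\ell=1$ on $B_n\setminus\{1\}$. Moreover, for all $g,h\in L$ with $\ell(g)=1$ and all $\epsilon>0$, the inequality (\ref{near}) has a solution in $L$.
\medskip

\textbf{Step 2:} The simple image.

Let $L^*\leq L^\Phi/\mathcal U$ be the image of the free pro-$p$ group of countable rank constructed in Section \ref{sec3}, with the property (\ref{closed}). The elements $(u_\varphi)$ with $\lim_{\mathcal U}\ell(u_\varphi)=0$ form a normal subgroup $N$ of $L^*$. Put $Q=L^*/N$. Call $g=(g_\varphi)\in L^*$ \emph{full} if $\ell(g_\varphi)=1$ for almost all $\varphi$. A generator of $B_1$ is full, so $Q\neq1$.

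Let $g$ be full and let $h\in L^*$. For each $n$ and each pair of elements of $L$, the first of which has length $1$, fix a solution of (\ref{near}) with $\epsilon=1/n$. For the other pairs make an arbitrary choice. Applying (\ref{closed}) to these choices we obtain $t,a_k,b_k\in L^*$ whose coordinates satisfy (\ref{near}) with $\epsilon=1/n(\varphi)$ for almost all $\varphi$. Since $n(\varphi)\to\infty$ this means that
\[ h\equiv\prod_{k=1}^3[[g^t,a_k],b_k]\pmod N. \]

Thus $Q$ is perfect and is the normal closure of the image of any full element. Hence no proper normal subgroup of $Q$ contains the image of a full element, and by Zorn's lemma $Q$ has a maximal proper normal subgroup. The corresponding quotient $S$ is a nonabelian simple group, and every full element has nontrivial image in $S$.
\medskip

\textbf{Step 3:} Subgroups of $S$.

Let $\Gamma$ be a countably based pro-$p$ group or a countable locally finite $p$-group. There are maps $\beta_n:\Gamma\to B_{m(n)}$, for suitable indices $m(n)$, such that for any given $\gamma,\gamma'\in\Gamma$ and all large $n$
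\[ \beta_n(\gamma\gamma')=\beta_n(\gamma)\beta_n(\gamma'),\qquad\textrm{and}\qquad\beta_n(\gamma)\neq1\ \textrm{ if }\gamma\neq1. \]
In the first case take a cofinal sequence of finite quotients. In the second write $\Gamma$ as an ascending union of finite subgroups, and let $\beta_n$ be an isomorphism on the $n$-th of them and trivial elsewhere.

By (\ref{closed}) with $k=0$, the map $\gamma\mapsto(\beta_{n(\varphi)}(\gamma))_\varphi$ takes values in $L^*$. It is a homomorphism and it sends nontrivial elements to full elements. So it induces an embedding of $\Gamma$ in $S$. In particular $S$ is infinite. $\square$

\end{document}
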